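# Many Regressors for the Price of One: The Size and Coverage of 2SLS *t*-Tests with Multiple Endogenous Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak-instrument adjustments for the two-stage least squares (2SLS) $t$-ratio are available for models with one endogenous variable. This paper solves the corresponding problem for any number of endogenous variables, in the homoskedastic weak-instrument model. I derive the exact size of every subvector Wald test whose critical value is nonincreasing in the Cragg–Donald statistic. With $p$ regressors and $K$ instruments, a $t$-test has the same size as with one regressor and $K-p+1$ instruments. Published $tF$ critical values therefore apply to each coefficient of any just-identified model. If the multiple correlation between structural and first-stage errors is at most $2/3$, unadjusted 95% intervals in just-identified models cover with probability above 90%, whatever the number of regressors and the strength of the instruments. The size equivalence fails for conditional $F$-statistics and for unrestricted covariance matrices.

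## 1 Introduction

Since Staiger and Stock (1997), an instrumental variables (IV) estimate has usually been reported with a standard error and a first-stage $F$-statistic. With one endogenous variable and one instrument, we now know what these numbers imply. Lee et al. (2022) give $F$-dependent critical values, called $tF$, that make the $t$-test valid. Angrist and Kolesár (2024, henceforth AK) show that the unadjusted test over-rejects little unless endogeneity is extreme, because the standard error grows as the first stage weakens.

Many specifications have several endogenous variables, as when a treatment has multiple arms or is interacted with a covariate. Readers still judge each coefficient by its $t$-ratio, but existing diagnostics do not establish when this is safe. The size tables of Stock and Yogo (2005) concern the joint test of all coefficients. Lewis and Mertens (2025) treat individual coefficients using a bias criterion. Sanderson and Windmeijer (2016) propose conditional $F$-statistics, which practitioners compare with single-regressor tables (see Palmer et al., 2026). Their justification requires all but one direction of the first stage to be strong. To my knowledge, no $F$-based critical value has been shown to control the size of a 2SLS $t$-test when several first stages may be arbitrarily weak.

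Theorem 1 settles this problem in the homoskedastic model. It gives the exact size of any Wald test whose critical value is nonincreasing in the Cragg and Donald (1993) statistic. Size depends on the model only through the degree of over-identification and the number of restrictions tested. Additional endogenous variables, each with its own instrument, leave it unchanged.

The argument builds on AK's explanation for the good behavior of just-identified IV. Estimation error enters the residual variance, and so the standard error. With many regressors, error in only one direction can reduce that variance, while error in the other directions increases it. Conditionally on a suitable statistic, the $t$-ratio of a just-identified model is then bounded by the two-parameter statistic that AK study. This also yields Theorem 2, a coverage guarantee under moderate endogeneity that holds in every dimension.

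The conditioning statistic is that of Kleibergen (2002) and Moreira (2003). Guggenberger et al. (2012) use it to bound the subvector Anderson–Rubin (AR) statistic. Guggenberger et al. (2019), Kleibergen (2021), and Londschien and Bühlmann (2026) develop further subvector tests for the homoskedastic model, and Chaudhuri and Zivot (2011) and Andrews (2018) give two-step procedures for more general settings. Each of these requires statistics beyond the usual regression output. The intervals here need only the estimate, its standard error, and one first-stage statistic.

Section 2 describes the model. Section 3 presents the size and coverage results, and Section 4 shows that two natural extensions fail. Section 5 concludes. Proofs are in the appendix.

## 2 Setup

There are $p$ endogenous variables and $K\ge p$ instruments. After covariates are partialled out and the instruments orthonormalized, let $\hat\delta$ ($K\times1$) and $\hat\Pi$ ($K\times p$) be the reduced-form and first-stage estimates. I assume that the rows of $(\hat\delta,\hat\Pi)$ are independent and normal, with

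$$
E(\hat\delta,\hat\Pi)=(\Pi\beta,\Pi),\qquad \text{row covariance }\ \Omega=\begin{pmatrix}\sigma_\delta^2&\sigma_{\pi\delta}'\\ \sigma_{\pi\delta}&\Sigma\end{pmatrix}. \tag{1}
$$

The matrix $\Omega$ is known and positive definite, while $\beta$ and $\Pi$ are unrestricted. This is the Staiger–Stock limit under homoskedasticity. When $K=p=1$, it is AK's model.

The 2SLS estimator is $\hat\beta=(\hat\Pi'\hat\Pi)^{-1}\hat\Pi'\hat\delta$. Write $\sigma^2(b)=(1,-b')\,\Omega\,(1,-b')'$. For a $p\times q$ matrix $C$ of rank $q$, the Wald statistic for $C'\beta$, evaluated at the true value, is

$$
W=\frac{(\hat\beta-\beta)'C\,[C'(\hat\Pi'\hat\Pi)^{-1}C]^{-1}C'(\hat\beta-\beta)}{\sigma^2(\hat\beta)}.
$$

When $q=1$, this is $t^2$, the square of the conventional $t$-ratio.

First-stage strength is measured by

$$
F=\frac1k\,\lambda_{\min}\big(\Sigma^{-1/2}\hat\Pi'\hat\Pi\Sigma^{-1/2}\big),\qquad k=K-p+1 .
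$$

For $p=1$, this is the usual first-stage $F$. The Cragg–Donald statistic as defined by Stock and Yogo (2005) divides by $K$, so it equals $kF/K$.

Endogeneity is the vector

$$
\rho=\Sigma^{1/2}(\beta_{WOLS}-\beta)/\sigma(\beta),\qquad \beta_{WOLS}=\Sigma^{-1}\sigma_{\pi\delta},
$$

where $\beta_{WOLS}$ is the OLS estimand under weak instruments. Its length $\|\rho\|$ is the multiple correlation between the structural error and the first-stage errors. Because $\sigma^2(\beta)=\sigma^2(\beta_{WOLS})+\|\Sigma^{1/2}(\beta_{WOLS}-\beta)\|^2$, the vector $\rho$ covers the open unit ball as $\beta$ ranges over $\mathbb R^p$.

A *rule* is a nonincreasing function $c:[0,\infty)\to[0,\infty]$, and it rejects when $W>c(F)$. For $q=1$, the associated interval is $C'\hat\beta\pm\sqrt{c(F)}\cdot\text{s.e.}$ An infinite critical value yields the whole line, a possibility that no valid procedure can avoid (Dufour, 1997).

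## 3 Rejection Rates with Many Regressors

### 3.1 One Table for Every Dimension

Let $A\sim\mathcal N(0,1)$, $S\sim\chi^2_{k-1}$, and $V\sim\chi^2_{q-1}$ be independent, with $\chi^2_0=0$. For $f\ne0$, define

$$
G_f=(f+A)^2+S,\qquad T_f=\frac{G_f\,\big[(A(f+A)+S)^2+G_fV\big]}{f^2(f+A)^2}, \tag{2}
$$

and let

$$
R_{k,q}(c)=\sup_{f>0}P\big(T_f>c(G_f/k)\big).
$$

When $q=1$, $T_f$ and $G_f/k$ are the squared $t$-ratio and first-stage $F$ for one perfectly endogenous regressor with $k$ instruments and concentration parameter $f^2$.

**Theorem 1.** *Consider the model in (1). For all $K\ge p\ge q\ge1$, all $\Omega$ and $C$, and every rule $c$,*

$$
\sup_{\beta,\Pi}P\big(W>c(F)\big)=R_{k,q}(c).
$$

*Moreover, for any $\bar\rho\in(0,1]$, we have $P(W>c(F/\bar\rho^2))\le R_{k,q}(c)$ whenever $\|\rho\|\le\bar\rho$.*

For $p=1$, the formula places the worst case at perfect endogeneity, in line with the findings of Stock and Yogo (2005) and Lee et al. (2022). The main point is that $p$ matters only through $k$.

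**Corollary 1.** *A rule applied to the $t$-ratio for any one coefficient, or linear combination of coefficients, has exactly the size it has with one endogenous variable and $K-p+1$ instruments.*

To see why, standardize the estimation error as $b=\Sigma^{1/2}(\hat\beta-\beta)/\sigma(\beta)$. The estimated residual variance satisfies

$$
\frac{\sigma^2(\hat\beta)}{\sigma^2(\beta)}=(1-\rho'b)^2+\big[\|b\|^2-(\rho'b)^2\big]. \tag{3}
$$

The bracketed term is nonnegative, so only the scalar $\rho'b$ can make the residual variance too small. Now condition on the part of $\hat\Pi$ that is independent of the structural error. One linear combination of the regressors remains endogenous, and the others act as fixed controls. When $K=p$, dropping the bracketed term gives

$$
t^2\le\frac{A^2v_1^2}{v_1^2-2\gamma Av_1+A^2},\qquad F\le v_1^2,
$$

where $A$ and $v_1$ are conditionally normal with unit variances and correlation $\gamma$, and $A$ has mean zero. The bound on $t^2$ is AK's expression for the squared $t$-ratio in terms of the AR and first-stage $t$-statistics. A second conditioning step handles $\gamma$ and over-identification together.

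For $K=p=1$, Lee et al. (2022) report that the three rules in Table 1 have size 5%. Corollary 1 carries these calculations over to every just-identified model. The first rule gives a bounded interval when $F>1.96^2$. This is also when the subvector AR interval is bounded (Kleibergen, 2021; Londschien and Bühlmann, 2026).

**Table 1: Size of three rules in just-identified models**

| Rule | $p=1$ (Lee et al.) | Any $p$, using $F$ | $p=2$, using conditional $F$ |
|---|---|---|---|
| $tF$ critical values | 5% | 5% | at least 34% |
| 3.43 if $F>10$ | 5% | 5% | at least 23% |
| 1.96 if $F>104.7$ | 5% | 5% | at least 7.7% |

*Notes:* Critical values refer to $\lvert t\rvert$ and are infinite below the stated threshold. The last two columns follow from Theorems 1 and 3.

For other $(k,q)$, checking a rule requires a search over the scalar $f$ alone. A conservative rule is also available in closed form.

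**Corollary 2.** *Fix $r_0>0$, and let $h>0$ be such that $h^2$ is the $1-\alpha$ quantile of $(|A|+S/r_0)^2+V$. Set $c(F)=h^2kF/(\sqrt{kF}-h)^2$ if $\sqrt{kF}>\max\{h,r_0\}$, and $c(F)=\infty$ otherwise. This rule has size at most $\alpha$.*

As $r_0$ grows, $h^2$ approaches the conventional $\chi^2_q$ critical value. Valid rules can therefore be arbitrarily close to conventional ones under strong identification.

### 3.2 When Endogeneity Is Moderate

AK argue that plausible effect sizes limit endogeneity. Since $\|\rho\|$ is the standardized length of the OLS bias vector, bounds on effects limit it here too. The second part of Theorem 1 lets an analyst divide $F$ by $\bar\rho^2$ before consulting a table. In a just-identified model with $\|\rho\|\le1/2$, for example, the threshold of 104.7 falls to 26.2.

In just-identified models, a bound on endogeneity also gives guarantees that make no use of $F$.

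**Theorem 2.** *Consider the model in (1) with $K=p$ and $q=1$, and let $s=\sqrt{1-\|\rho\|^2}$. For every $\Pi$ and every $z>0$,*

$$
P(|t|>z)\le2\Phi(-zs). \tag{4}
$$

*If $0<\|\rho\|^2\le1/2$, then also*

$$
P(|t|>z)\le\Phi(-zs)+\Phi(-z)\big[1+\Phi(-zs/\|\rho\|)\big]. \tag{5}
$$

By (4), dividing standard errors by $\sqrt{1-\bar\rho^2}$ gives valid intervals whenever $\|\rho\|\le\bar\rho<1$. The largest endogeneity estimate in AK's applications is 0.47, which calls for a 13% adjustment.

Inequality (5) says that endogeneity inflates essentially one tail. At $z=1.96$, the bound is below 6.7% for $\|\rho\|\le0.47$ and below 9.8% for $\|\rho\|\le2/3$. For $p=1$, AK find numerically that rejection rates stay below 10% up to $|\rho|=0.76$. I do not claim that $2/3$ is sharp, but it holds for every $p$.

## 4 Two Shortcuts That Fail

### 4.1 Conditional $F$-Statistics

One weak direction lowers $F$ for every coefficient, so a coefficient-specific statistic is appealing. The conditional statistic of Sanderson and Windmeijer (2016) for coefficient $j$ is

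$$
F_j=\frac{d_j'\hat\Pi'\hat\Pi d_j}{k\,d_j'\Sigma d_j},\qquad d_j=(\hat\Pi'\hat\Pi)^{-1}e_j,
$$

where $e_j$ is the $j$th unit vector. It is never smaller than $F$, and it cannot replace $F$ in Theorem 1.

**Theorem 3.** *Consider the model in (1) with $K=p=2$, $C=e_1$, and $\Sigma=I$. If the rule $c$ is finite on $(x^2,\infty)$ for some $x>0$, then*

$$
\sup_{\beta,\Pi}P\big(t^2>c(F_1)\big)\ge2e^{x^2/2}\Phi(-x).
$$

*The same bound holds with $\min\{F_1,F_2\}$ in place of $F_1$ if the supremum also runs over all $\Omega$.*

In the designs that approach this bound, the second regressor is weakly instrumented and almost perfectly endogenous. They lie outside the asymptotic sequence that Sanderson and Windmeijer study.

### 4.2 Unrestricted Covariance Matrices

With one instrument, model (1) accommodates heteroskedasticity and clustering. With several, its common row covariance is a real restriction. Consider dropping it and using the robust variance estimate $\hat\Pi^{-1}\mathcal V(\hat\beta)\hat\Pi'^{-1}$, where $\mathcal V(b)=\operatorname{var}(\hat\delta-\hat\Pi b)$.

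**Theorem 4.** *Let $K=p\ge2$. There is a sequence of normal models with nonsingular covariance matrices, in which the entries of $\hat\Pi$ are independent with unit variance, such that $F\to\infty$ and the squared robust $t$-ratio for $\beta_1$ converges in distribution to $\chi^2_{p-1}/4$.*

Any fixed rule that is finite for large $F$ thus has size tending to one as $p$ grows. No dimension-free table exists for arbitrary covariance matrices. The limit is of the kind that Drton and Xiao (2016) obtain for Wald tests of singular hypotheses.

## 5 Summary and Conclusions

In the homoskedastic weak-instrument model, the worst-case behavior of a 2SLS $t$-test depends on the degree of over-identification but not otherwise on the number of endogenous variables. An analyst with a just-identified model can multiply the Cragg–Donald statistic by $p$ and use the $tF$ table for each coefficient. One who is prepared to bound endogeneity can use a smaller adjustment, or none at a known cost in coverage.

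These guarantees are unconditional, so they do not describe intervals that are reported only after passing a first-stage screen. The exact endogeneity thresholds for $p>1$ remain open, as do the best dimension-dependent adjustments under general heteroskedasticity.

## Appendix A Derivations and Proofs

Let $X=\hat\Pi\Sigma^{-1/2}$ and $\varepsilon=(\hat\delta-\hat\Pi\beta)/\sigma(\beta)$. Then $X=\Lambda+Z$, where $\Lambda$ is unrestricted, $Z$ has independent standard normal entries, and $\varepsilon\sim\mathcal N(0,I_K)$. The $i$th row of $Z$ has covariance $\rho$ with $\varepsilon_i$. In this notation, $b=(X'X)^{-1}X'\varepsilon$ and $kF=\lambda_{\min}(X'X)$.

Let $\mathcal K$ be the kernel of $C'\Sigma^{-1/2}$, of dimension $p-q$, and let $P_U$ denote orthogonal projection on a subspace $U$. The standard least squares identity for Wald statistics gives

$$
W=\frac N{\hat\sigma^2},\qquad N=\|P_{X\mathbb R^p}\varepsilon\|^2-\|P_{X\mathcal K}\varepsilon\|^2,\qquad \hat\sigma^2=1-2\rho'b+\|b\|^2. \tag{A.1}
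$$

These quantities are unchanged by a common rotation of $\mathbb R^p$. Events of probability zero are ignored throughout.

### A.1 A Comparison Lemma

**Lemma 1.** *If $\rho\ne0$, there are variables $(A,S,V)$, distributed as in Section 3.1, and a nonzero random variable $f$ independent of them, such that $W\le T_f$ and $kF\le\|\rho\|^2G_f$.*

*Proof.* Let $\bar X=X-\varepsilon\rho'$. This matrix is independent of $\varepsilon$. Its rows have nonsingular covariance $I-\rho\rho'$, so it has rank $p$. Condition on $\bar X$.

The subspace $E=X\rho^\perp=\bar X\rho^\perp$ is now fixed, and $E^\perp$ has dimension $k$. Take any $a_0$ with $\rho'a_0=1$, so that $Xa_0=\bar Xa_0+\varepsilon$. Define

$$
m=P_{E^\perp}\bar Xa_0\neq0,\qquad v=m+P_{E^\perp}\varepsilon,\qquad r=\|v\|,\qquad \eta=\frac{v'\varepsilon}r,\qquad u=\frac{v'm}r=r-\eta .
$$

None of these depends on the choice of $a_0$. The column space of $X$ is the orthogonal sum of $E$ and $\operatorname{span}(v)$.

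Since $b-(\rho'b)a_0\in\rho^\perp$, we have $P_{E^\perp}Xb=(\rho'b)v$. Since $Xb$ is the projection of $\varepsilon$ on the column space of $X$, it follows that $\rho'b=\eta/r$. Put $\omega^2=\|\rho\|^2/(1-\|\rho\|^2)$. Equation (3) and $\|b\|\ge|\rho'b|/\|\rho\|$ give

$$
\hat\sigma^2\ge\frac{u^2+\eta^2/\omega^2}{r^2}\ge\frac{u^2}{r^2}. \tag{A.2}
$$

Also, $v=Xa$ for some $a$ with $\rho'a=1$, and any such $a$ has $\|a\|\ge1/\|\rho\|$. Hence

$$
kF\le\|\rho\|^2r^2. \tag{A.3}
$$

It remains to find $(A,S,V)$ and $f$ with $Nr^2/u^2\le T_f$ and $r^2\le G_f$.

*Case 1: $\mathcal K\subset\rho^\perp$.* Here $X\mathcal K$ is a fixed subspace of $E$ with codimension $q-1$. Thus $N=\eta^2+V$, where $V\sim\chi^2_{q-1}$ is the squared length of the projection of $\varepsilon$ on the complement of $X\mathcal K$ in $E$. Set

$$
f=\|m\|,\qquad A=m'\varepsilon/f,\qquad S=\|P_{E^\perp}\varepsilon\|^2-A^2 .
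$$

Given $\bar X$, the triple $(A,S,V)$ has the required law. We have $r^2=G_f$, $r\eta=A(f+A)+S$, and $ru=f(f+A)$. Therefore $Nr^2/u^2=T_f$.

*Case 2: $\mathcal K\not\subset\rho^\perp$.* Choose $a_0\in\mathcal K$. Let $E_0=\bar X(\mathcal K\cap\rho^\perp)$, and let $E_1$ be its orthogonal complement in $E$, which has dimension $q$. Put

$$
d=P_{E_1}\bar Xa_0,\qquad x=v+d+P_{E_1}\varepsilon,\qquad \nu=uv/r+d .
$$

We have $d\ne0$, because $\bar Xa_0$ has a density given the restriction of $\bar X$ to $\rho^\perp$.

Now $X\mathcal K=E_0\oplus\operatorname{span}(x)$. The subspace $E_1\oplus\operatorname{span}(v)$ contains $x$, and the projection of $\varepsilon$ on it is $x-\nu$. So $N$ is the squared length of the part of $\nu$ orthogonal to $x$:

$$
N\|x\|^2=\|\nu\|^2\|x\|^2-(\nu'x)^2. \tag{A.4}
$$

Let $L^2=\|m\|^2+\|d\|^2$, $\gamma=\|d\|/L$, and $\bar\gamma=\|m\|/L$. With $\varepsilon_m=m'\varepsilon/\|m\|$ and $\varepsilon_d=d'\varepsilon/\|d\|$, define

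$$
A=\gamma\varepsilon_m-\bar\gamma\varepsilon_d,\qquad x_1=L+\bar\gamma\varepsilon_m+\gamma\varepsilon_d,
$$

$$
S=\|P_{E^\perp}\varepsilon\|^2-\varepsilon_m^2,\qquad V=\|P_{E_1}\varepsilon\|^2-\varepsilon_d^2 .
$$

Given $\bar X$, these four variables are independent, $x_1\sim\mathcal N(L,1)$, and $(A,S,V)$ has the required law. Write

$$
v_1=\|m\|+\varepsilon_m=\bar\gamma x_1+\gamma A,\qquad x_d=\|d\|+\varepsilon_d=\gamma x_1-\bar\gamma A .
$$

Then $r^2=v_1^2+S$, $u=L\bar\gamma v_1/r$, and $\|x\|^2=x_1^2+A^2+S+V$.

In orthonormal coordinates beginning with $v/r$ and $d/\|d\|$, we have $\nu=(u,L\gamma,0)$ and $x=(r,x_d,\sqrt V)$. Equation (A.4) becomes

$$
N\|x\|^2=(ux_d-L\gamma r)^2+(u^2+L^2\gamma^2)V=\frac{L^2}{r^2}\Big[(v_1A+\gamma S)^2+(v_1^2+\gamma^2S)V\Big], \tag{A.5}
$$

where the last step uses $\bar\gamma x_d-\gamma v_1=-A$.

Set $f=\bar\gamma x_1/\gamma$, which is independent of $(A,S,V)$. Then $v_1=\gamma(f+A)$, so

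$$
r^2=\gamma^2(f+A)^2+S\le G_f .
$$

The bracket in (A.5) equals $\gamma^2[(A(f+A)+S)^2+G_fV]$. Consequently,

$$
\frac{Nr^2}{u^2}=T_f\cdot\frac{f^2r^2}{\bar\gamma^2\|x\|^2G_f}.
$$

The last factor is at most one. Indeed, $\bar\gamma^2\|x\|^2\ge\gamma^2f^2+\bar\gamma^2(A^2+S)$, and

$$
G_f\big[\gamma^2f^2+\bar\gamma^2(A^2+S)\big]-f^2r^2=\bar\gamma^2\big[G_f(A^2+S)-f^2S\big]=\bar\gamma^2\big(A(f+A)+S\big)^2\ge0 .
$$

This completes the proof. ∎

### A.2 Proof of Theorem 1

Suppose $0<\|\rho\|\le\bar\rho$. By Lemma 1 and the monotonicity of $c$, the event $W>c(F/\bar\rho^2)$ implies $T_f>c(G_f/k)$. The law of $(T_f,G_f)$ for fixed $f$ is even in $f$. Conditioning on $f$ therefore bounds the probability by $R_{k,q}(c)$.

If $\rho=0$, then $W\le N$ and $N\sim\chi^2_q$. The rejection probability is at most $P(\chi^2_q>c(\infty))$, where $c(\infty)=\inf c$. As $f\to\infty$, we have $T_f\to A^2+V$ and $G_f\to\infty$, so Fatou's lemma bounds this by $R_{k,q}(c)$ too. This proves the second claim. Taking $\bar\rho=1$ gives the upper bound in the first.

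For the lower bound, rotate so that $\mathcal K$ is spanned by the last $p-q$ coordinate vectors. Fix $f>0$ and take

$$
\Lambda=(fe_1,ne_2,\dots,ne_p),\qquad \rho=\sqrt{1-n^{-2}}\,e_1,\qquad \varepsilon=\sqrt{1-n^{-2}}\,Z_1+\xi/n,
$$

where $Z_1$ is the first column of $Z$ and $\xi$ is an independent standard normal vector. Put

$$
A=Z_{11},\qquad V=\sum_{j=2}^qZ_{j1}^2,\qquad S=\sum_{j=p+1}^KZ_{j1}^2,\qquad \eta=\frac{A(f+A)+S}{\sqrt{G_f}} .
$$

As $n\to\infty$, the matrix $X\operatorname{diag}(1,n^{-1},\dots,n^{-1})$ converges almost surely to $(fe_1+Z_1,e_2,\dots,e_p)$, which has full rank. It follows that

$$
N\to\eta^2+V,\qquad b\to\frac{\eta}{\sqrt{G_f}}\,e_1,\qquad (X'X)^{-1}\to\frac{e_1e_1'}{G_f}.
$$

By (A.1), $(W,F)\to(T_f,G_f/k)$. Since $c$ has at most countably many discontinuities and $G_f$ has a density, Fatou's lemma gives

$$
\liminf_nP(W>c(F))\ge P(T_f>c(G_f/k)).
$$

Take the supremum over $f$. ∎

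Corollary 1 follows by applying the theorem to both models.

### A.3 Proof of Corollary 2

The function $c$ is nonincreasing, so Theorem 1 applies. Fix $f$, and let $r=\sqrt{G_f}$ and $\eta=(A(f+A)+S)/r$. Then

$$
T_f=\frac{r^2(\eta^2+V)}{(r-\eta)^2},\qquad |\eta|\le|A|+\frac Sr .
$$

Rejection requires $r>\max\{h,r_0\}$. If in addition $(|A|+S/r_0)^2+V\le h^2$, then $\eta^2+V\le h^2$, and so $T_f\le r^2h^2/(r-h)^2=c(G_f/k)$. The rejection probability is thus at most $\alpha$. ∎

### A.4 Proof of Theorem 2

If $\rho=0$, then $t^2\le N\sim\chi^2_1$. Otherwise, condition on $\bar X$ and use the notation of Lemma 1, with $S=V=0$. Define

$$
g(y)=\frac{1+y}{\sqrt{1+y^2/\omega^2}} .
$$

By the Cauchy–Schwarz inequality, $|g|\le\sqrt{1+\omega^2}=1/s$. If $\|\rho\|^2\le1/2$, then $\omega\le1$, and so $|g(y)|\le1$ for $y\le0$.

In Case 1 of the lemma, (A.2) gives $|t|\le|A|\,|g(A/f)|$ with $f>0$. Inequality (4) is immediate. When $\omega\le1$, rejection requires $A>zs$ or $A<-z$, which gives (5).

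In Case 2, let

$$
\tau=\gamma/\bar\gamma,\qquad Q=x_1+\tau A,\qquad y=Q/L-1,\qquad D=LA/\|x\| .
$$

Equation (A.5) gives $N=D^2$. Also $u/r=1/(1+y)$ and $\eta/r=y/(1+y)$. By (A.2),

$$
|t|\le|D|\,|g(y)|=\frac{|A|\,|Q|}{\|x\|\sqrt{1+y^2/\omega^2}}. \tag{A.6}
$$

For any $h>0$,

$$
P(D>h)=P(D<-h)\le\Phi(-h). \tag{A.7}
$$

The equality holds by symmetry in $A$. If $h\ge L$, the event $D>h$ is empty. Otherwise, let $\sin\theta=h/L$ with $0<\theta<\pi/2$. Then $D>h$ implies $A\cos\theta>x_1\sin\theta$, that is, $A\cos\theta-(x_1-L)\sin\theta>h$. The left side is standard normal, which proves (A.7).

Since $|t|\le|D|/s$, inequality (4) follows, as does $P(|t|>z,\ A>0)\le\Phi(-zs)$.

To prove (5), suppose $\omega\le1$ and consider the event $A<0$. If $Q\ge0$, then $Q\le x_1\le\|x\|$, so (A.6) gives $|t|\le|A|$. The rest depends on $\tau$, which is fixed given $\bar X$.

*Suppose $\tau\le1/\omega$.* If $Q<0$, then $y<-1$, and

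$$
|Q|/\|x\|\le\sqrt{1+\tau^2}\le\sqrt{1+y^2/\omega^2}.
$$

Again $|t|\le|A|$. Hence $P(|t|>z,\ A<0)\le\Phi(-z)$.

*Suppose $\tau>1/\omega$.* Rejection with $y\le0$ requires $D<-z$, because $|g(y)|\le1$. Rejection with $y>0$ has $Q>L$, so it requires both $A<-z$ and $x_1-L>\tau|A|>z/\omega$. By (A.7) and the independence of $A$ and $x_1$,

$$
P(|t|>z,\ A<0)\le\Phi(-z)+\Phi(-z)\Phi(-z/\omega).
$$

Since $1/\omega=s/\|\rho\|$, this proves (5). ∎

### A.5 Proof of Theorem 3

Take

$$
\Lambda=(n^2e_1,\ e_1/n),\qquad \rho=(0,\rho_2)',\qquad \rho_2=\sqrt{1-n^{-4}},\qquad \varepsilon=\rho_2Z_2+n^{-2}\xi,
$$

with $\xi$ an independent standard normal vector. All limits are almost sure. In terms of the columns of $X$,

$$
\varepsilon=\rho_2X_2-\rho_2n^{-3}X_1+O(n^{-2}).
$$

Let $w'$ be the first row of $X^{-1}$. Then $n^2w'\to(1,-Z_{12}/Z_{22})$, and the second row converges to $(0,1/Z_{22})$. Hence

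$$
b_1=-\rho_2n^{-3}+O(n^{-4}),\qquad \hat\sigma^2=1-\|\rho\|^2+\|b-\rho\|^2=O(n^{-4}).
$$

It follows that $|t|=|b_1|/(\hat\sigma\|w\|)\to\infty$. Meanwhile,

$$
F_1=\frac{\|w\|^2}{\|X^{-1}w\|^2}\to\frac{(Z_{12}^2+Z_{22}^2)Z_{22}^2}{Z_{12}^2}.
$$

In polar coordinates, the limit is a $\chi^2_2$ variable divided by the square of an independent standard Cauchy variable. By Fatou's lemma, the lower limit of the rejection probability is at least the probability that this ratio exceeds $x^2$, which is

$$
\int_{-\infty}^\infty\frac{e^{-x^2y^2/2}}{\pi(1+y^2)}\,dy=2e^{x^2/2}\Phi(-x).
$$

For the second claim, let $H=(X'X)^{-1}$ and $a_j=\Sigma^{-1/2}e_j$, so that $F_j=a_j'Ha_j/a_j'H^2a_j$. Up to rotation, any linearly independent pair $(a_1,a_2)$ arises from some $\Sigma$. Fix $n$, hold $a_1=e_1$ and the law of $(X,\varepsilon)$ fixed, and let $a_2\to e_1$. Then $t$ is unchanged and $\min\{F_1,F_2\}\to F_1$. Since $F_1$ has no atoms, Fatou's lemma shows that the supremum is at least $P(t^2>c(F_1))$. Now let $n\to\infty$. ∎

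### A.6 Proof of Theorem 4

Let $\beta=0$ and

$$
\hat\Pi=nI+Z,\qquad \hat\delta=(0,Z_{12},\dots,Z_{1p})'+n^{-2}\xi,
$$

where $Z$ and $\xi$ have independent standard normal entries. The joint covariance matrix is nonsingular, and $F\to\infty$.

Put $U=\sum_{j\ge2}Z_{1j}^2\sim\chi^2_{p-1}$. From $\hat\Pi^{-1}=I/n-Z/n^2+O(n^{-3})$, we obtain

$$
\hat\beta_1=-U/n^2+O(n^{-3}),\qquad \hat\beta_j=Z_{1j}/n+O(n^{-2})\quad(j\ge2).
$$

The first row $w'$ of $\hat\Pi^{-1}$ has $w_1=1/n+O(n^{-2})$ and $w_j=-Z_{1j}/n^2+O(n^{-3})$ for $j\ge2$.

The squared robust standard error is the variance of $w'(\hat\delta^*-Z^*\hat\beta)$, where stars denote an independent copy and $(w,\hat\beta)$ is held fixed. In this linear form, the coefficient on $Z^*_{1j}$ for $j\ge2$ is

$$
w_j-w_1\hat\beta_j=-2Z_{1j}/n^2+O(n^{-3}).
$$

All other coefficients are $O(n^{-3})$. The variance is therefore $4U/n^4+O(n^{-5})$, and the squared $t$-ratio converges to $U/4$. ∎
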